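\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb H}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\RHom}{R\mc{H}\mathit{om}}

\begin{document}

\title{Intersection cohomology without a stratification:\\ the exact dependence on the singular set}
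\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedman showed that the superperverse Deligne sheaf of a pseudomanifold depends on the stratification only through the singular set. We determine exactly what it depends on. Let $c$ be the first codimension with $0\le \bar p(c)\le c-2$. Two stratifications with matching nonzero coefficients give the same Deligne sheaf if and only if the closures of their singular strata of codimension $<c$ coincide. No local cone structure is needed, and the theorem covers all manifold homotopically stratified spaces. In fact, we construct the sheaf with no stratification at all, for an arbitrary closed set of small dimension with manifold complement. We also give a necessary and sufficient condition for two unrelated stratifications, with arbitrary perversities on their strata, to have the same Deligne sheaf.
\end{abstract}

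\tableofcontents

\section{Introduction}\label{S: intro}

Goresky and MacPherson \cite{GM2} proved that the intersection cohomology of a pseudomanifold does not depend on the stratification when the perversity is traditional and there are no strata of codimension one. Outside that range, for instance for the superperversities of Cappell and Shaneson \cite{CS}, the stratification matters. Friedman \cite{F06} proved that the Deligne sheaf is nevertheless unchanged by any restratification that keeps the singular set $\Sigma=X^{n-1}$ fixed. This leaves three questions. How much of $\Sigma$ does the sheaf remember? Is the local cone structure needed? What happens for perversities that satisfy no growth condition? We answer all three.

Let $X$ be locally compact and metrizable, and let $R$ be the ground ring. Call a closed set $\Sigma\subset X$ a \emph{singular set} if $\dim\Sigma\le n-1$ and $X-\Sigma$ is an $n$-manifold. For a perversity $\bar p$, with values of either sign, put
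\[
c=\min\{k\ge 1\mid 0\le \bar p(k)\le k-2\}\in\{2,3,\dots,\infty\}.
\]
The \emph{core} of $\Sigma$ is the set of points near which $\Sigma$ has dimension $>n-c$. If $\Sigma$ comes from a stratification, its core is the closure of the union of the singular strata of codimension $<c$.

\begin{theorem}[Theorems \ref{T: exist} and \ref{T: main}]\label{T: intro1}
For each singular set $\Sigma$ and each local system $\mc G$ on $X-\Sigma$ there is a complex $\mc P_\Sigma(\mc G)\in D^b(X)$, characterized by axioms that mention neither a stratification nor constructibility, with the following properties.
\begin{enumerate}
\item It is the Deligne sheaf of every stratification subject to $\Sigma$. Pseudomanifold stratifications, CS sets and manifold homotopically stratified spaces are all allowed.
\item If $\Sigma$ and $\Sigma'$ have the same core, each isomorphism $\mc G\cong\mc G'$ over $X-(\Sigma\cup\Sigma')$ extends uniquely to an isomorphism $\mc P_\Sigma(\mc G)\cong\mc P_{\Sigma'}(\mc G')$.
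\item Conversely, let all stalks of $\mc G$ and $\mc G'$ be nonzero. Suppose that $\Sigma$ and $\Sigma'$ come from stratifications, or that $R$ is a field, or that $\bar p(1)<0$. If $\mc P_\Sigma(\mc G)$ and $\mc P_{\Sigma'}(\mc G')$ have isomorphic cohomology sheaves, then the cores are equal and $\mc G\cong \mc G'$ over $X-(\Sigma\cup\Sigma')$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{F06} is part (1) for pseudomanifolds and nonnegative perversities. The hypothesis in part (3) cannot be dropped: Example \ref{E: pont} is a counterexample with $R=\Z$ and a wild $\Sigma$. The growth condition on $\bar p$ cannot be dropped either (Example \ref{E: growth}). Without it, we can still decide in each individual case whether two Deligne sheaves agree.

\begin{theorem}[Theorem \ref{T: general}]\label{T: intro2}
Let $\mf X$ and $\mf Y$ be any two stratifications of $X$, with arbitrary integer-valued functions on their singular strata as perversities, and with coefficient systems having nonzero stalks. The two Deligne sheaves are isomorphic if and only if the coefficient systems are isomorphic where both are defined and, at each point, the two sheaves have the same highest stalk degree and the same lowest costalk degree.
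\end{theorem}

For CS sets, Theorem \ref{T: general} also expresses this condition as explicit inequalities between the second perversity and the intersection cohomology of the links of the first stratification.

The closest earlier work is Friedman's paper \cite{F19} on CS sets, which builds on King \cite{Ki}, Habegger--Saper \cite{HS}, Valette \cite{Va} and Chataur--Saralegi-Aranguren--Tanr\'e \cite{CST}; see also \cite{Sa}. For perversities depending on codimension, it proves invariance when $\Sigma=\Sigma'$ and, for traditional perversities, when the closures of the codimension one strata agree. The latter is the case $c=2$ of Theorem \ref{T: intro1}(2) for CS sets. For perversities on strata, \cite{F19} gives sufficient conditions when one stratification refines the other. It shows that these are necessary for singular strata lying in regular strata, and that the remaining ones are needed in some examples but not in all. It also treats torsion-sensitive truncations, which we do not.

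For homotopically stratified spaces, Quinn \cite{Q87} proved the invariance of compactly supported singular intersection homology. The Deligne sheaf of such a space was studied in \cite{F09} under the assumptions that there are enough approximate tubular neighborhoods and no codimension one strata. We need neither assumption.

The proofs in \cite{GM2,Ki,HS,F06,F19} compare two unrelated stratifications by way of a common coarsening. We avoid this step. Strata of two stratifications may meet in a wild set, but Alexander duality bounds the local cohomology along such a set in terms of its dimension alone. Thus the refinement argument of \cite[\S 2.1]{BBD} survives when the refinement is wild. Our axioms are a form of the support and cosupport conditions of \cite{GM2}, and the use of families of supports to define a truncation on nonconstructible complexes is borrowed from algebraic geometry \cite{Ga,Ka}.

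Section \ref{S: def} contains the definitions. Section \ref{S: constr} establishes constructibility without cones. Section \ref{S: free} constructs $\mc P_\Sigma(\mc G)$, and Section \ref{S: main} proves the main theorem. Section \ref{S: general} treats arbitrary perversities.

\section{Definitions}\label{S: def}

\subsection{Some conventions}

The ring $R$ is nonzero, commutative, Noetherian and of finite global dimension. A \emph{local system} is a locally constant sheaf of $R$-modules, with no finiteness assumption. A complex is \emph{clc} if its cohomology sheaves are local systems. We write $D^{\le a}$ and $D^{\geq a}$ for the complexes with cohomology sheaves in degrees $\le a$ and $\ge a$. The inclusion of a locally closed set $Z$ is denoted $\iota_Z$, and $R_Z$ is the constant sheaf on $Z$ extended by zero. Standard sheaf theory is used as in \cite{KS}.

For a locally compact Hausdorff space $Z$, dimension means cohomological dimension over $R$:
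\[
\dim Z=\sup\{j\mid H^j_c(V;R)\ne0\text{ for some open }V\subset Z\},\qquad \dim\emptyset=-\infty .
\]
It has the following properties (see \cite[\S II.16]{Br}).
\begin{description}
\item[(D1)] If $Z'\subset Z$ is locally closed, then $\dim Z'\le\dim Z$.
\item[(D2)] $\dim Z$ is the supremum of the dimensions of the members of any open cover of $Z$.
\item[(D3)] If $Z'\subset Z$ is closed, then $\dim Z=\max\{\dim Z',\dim(Z-Z')\}$.
\item[(D4)] A nonempty $m$-manifold has dimension $m$.
\end{description}
Here (D1) and (D3) follow from the exact sequence of a closed subset in compactly supported cohomology, and (D2) follows from the Mayer--Vietoris sequence.

\subsection{Spaces}

Throughout, $X$ is locally compact and metrizable, and $n\geq1$ is fixed. We put $\codim Z=n-\dim Z$. A \emph{singular set} is a closed set $\Sigma\subset X$ such that $\dim\Sigma\le n-1$ and $X-\Sigma$ is an $n$-manifold.

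\begin{definition}\label{D: strat}
A \emph{stratification} $\mf X$ is a filtration by closed sets $X=X^n\supset\dots\supset X^0\supset X^{-1}=\emptyset$ such that each \emph{layer} $S_a=X^a-X^{a-1}$ is an $a$-manifold, possibly empty, and the following condition holds.
\begin{description}
\item[(C)] If $\mc L$ is a local system on a layer $T$, then every $R^m\iota_{T*}\mc L$ is locally constant on every layer.
\end{description}
The components of the layers are the \emph{strata}. Those of dimension $n$ are \emph{regular} and the others are \emph{singular}. The set $\Sigma=X^{n-1}$ is a singular set by (D3) and (D4), and we say that $\mf X$ is \emph{subject to} $\Sigma$.
\end{definition}

Condition (C) is the usual setting for perverse sheaves \cite[\S 2.1]{BBD}. We will verify it for two classes of filtrations with manifold layers.

The filtration is a \emph{CS set} if each point of $S_a$ has a filtered neighborhood $\R^a\times cL$, where $cL$ is the open cone on a compact filtered space $L$. This class contains the stratified pseudomanifolds with pseudoboundary of \cite{F06}.

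The filtration is \emph{homotopically stratified} \cite{Q88} if, for all layers $S=S_a$ and $T=S_b$ with $a<b$, the space $W=S\cup T$ satisfies two conditions.
\begin{description}
\item[(H1)] There are a neighborhood $N$ of $S$ in $W$ and a map $r:N\times[0,1]\to W$ with $r(y,1)=y$, $r(y,0)\in S$, $r(y,t)=y$ for $y\in S$, and $r(y,t)\in T$ for $y\in T$ and $t>0$.
\item[(H2)] Let $E$ be the space of paths $\omega:[0,1]\to W$ with $\omega(0)\in S$ and $\omega((0,1])\subset T$. The map $\pi:E\to S$, $\pi(\omega)=\omega(0)$, is a fibration.
\end{description}

\subsection{Intersection cohomology}

A \emph{perversity} is a function $\bar p:\Z^{\ge1}\to\Z$ with $\bar p(k)\le\bar p(k+1)\le\bar p(k)+1$. Let $c$ be the least $k$ with $0\le\bar p(k)\le k-2$, or $c=\infty$ if there is none. The growth condition gives
\begin{equation}\label{E: c}
0\le\bar p(k)\le k-2\quad\text{for all }k\ge c.
\end{equation}
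For $k<c$, either $\bar p(k)<0$ or $\bar p(k)\ge k-1$. If $\bar p(1)<0$, only the first case occurs.

For a nonempty locally closed subset $Z$ of a singular set, put $\bar p(Z)=\bar p(\codim Z)$, and put $\bar p(\emptyset)=\infty$. Since $\bar p$ is nondecreasing, passing to a locally closed subset can only increase $\bar p(Z)$. Moreover, $\bar p(Z)$ is the minimum of the values on the pieces of an open cover, or of a decomposition as in (D3).

The \emph{core} of $\Sigma$ is the set of $x$ such that $\dim(V\cap\Sigma)>n-c$ for every open $V\ni x$. It is all of $\Sigma$ if $c>n$. For a stratification, (D3) and (D4) identify it with the closure of the union of the singular strata of codimension $<c$.

\begin{lemma}\label{L: core}
Singular sets $\Sigma$ and $\Sigma'$ have the same core if and only if $\Sigma-\Sigma'$ and $\Sigma'-\Sigma$ both have dimension $\le n-c$.
\end{lemma}

\begin{proof}
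If both differences have dimension $\le n-c$, then (D3) shows that both cores equal the core of $\Sigma\cap\Sigma'$. Conversely, suppose that the cores agree. Then $\Sigma-\Sigma'$ misses the core of $\Sigma$, so it has dimension $\le n-c$ by (D2). The same holds for $\Sigma'-\Sigma$.
\end{proof}

Now let $\mf X$ be a stratification and $\mc G$ a local system on $X-\Sigma$. Let $\bar p$ be any integer-valued function on the singular strata; a perversity gives such a function. Put $U_k=X-X^{n-k}$, with inclusions $i_k:U_k\to U_{k+1}$ and $j_k:S_{n-k}\to U_{k+1}$. Start with $\mc P_1=\mc G$. Given $\mc P_k$, put $\mc K_k=Ri_{k*}\mc P_k$, and let $\mc C_k$ be the complex on $S_{n-k}$ that equals $\tau_{>\bar p(S)}(\mc K_k|_S)$ on each stratum $S$. Define $\mc P_{k+1}$ by the distinguished triangle
\begin{equation}\label{E: deligne}
\mc P_{k+1}\to\mc K_k\to j_{k*}\mc C_k\xrightarrow{+1}.
\end{equation}
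The \emph{Deligne sheaf} is $\mc P_{\mf X}=\mc P_{n+1}$, and intersection cohomology is its hypercohomology. This is the construction of \cite[\S1.4]{BBD} and \cite{F10}. For a nonnegative perversity, $\mc P_k\in D^{\le\bar p(k)}$, so \eqref{E: deligne} reduces to the formula $\mc P_{k+1}=\tau_{\le\bar p(k)}Ri_{k*}\mc P_k$ used in \cite{GM2,F06}.

\section{Constructibility does not require cones}\label{S: constr}

Condition (C) involves only two layers at a time, and so do (H1) and (H2). The usual comparison between deleted neighborhoods and homotopy links \cite{Q88} is therefore enough to verify it.

\begin{proposition}\label{P: C}
CS sets and homotopically stratified filtrations with manifold layers satisfy \textup{(C)}.
\end{proposition}

\begin{proof}
Let $\mc L$ be a local system on $T=S_b$. The sheaf $R^m\iota_{T*}\mc L$ is associated to the presheaf $V\mapsto H^m(V\cap T;\mc L)$. Since $T$ is a manifold, we may use singular cohomology. Only a layer $S=S_a$ with $a<b$ needs attention.

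In a CS set, $T$ meets a chart $\R^a\times cL$ in $\R^a\times(0,1)\times L'$ for a layer $L'$ of $L$. Replacing $\R^a$ by a ball and $(0,1)$ by $(0,\delta)$ does not change the cohomology. So the sheaf is constant along $\R^a$.

In the homotopically stratified case we work in $W=S\cup T$. Define $e:E\to T$ by $e(\omega)=\omega(1)$. For open $V\subset W$, let $E_V\subset E$ consist of the paths lying in $V$. There are maps of presheaves on $W$
\[
H^m(V\cap T;\mc L)\xrightarrow{\ e^*\ }H^m(E_V;e^*\mc L)\longleftarrow H^m(\pi^{-1}(V\cap S);e^*\mc L).
\]
By (H2), nested Euclidean balls in $S$ have weakly equivalent preimages under $\pi$. So the sheaf associated to the third presheaf is locally constant on $S$. It remains to see that both maps are isomorphisms on stalks at each $x\in S$.

A compact family of paths in $\pi^{-1}(V\cap S)$ is moved into $E_V$ by the homotopy $\omega(t)\mapsto\omega(ut)$, where $u$ runs from $1$ down to a small $\delta>0$. This homotopy preserves $E_V$. Hence $E_V\subset\pi^{-1}(V\cap S)$ is a weak equivalence, and the right map is an isomorphism.

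For the left map, given $V\ni x$, choose an open $V'\subset N$ containing $x$ with $r(V'\times[0,1])\subset V$. Define $\sigma:V'\cap T\to E_V$ by $\sigma(y)=r(y,\cdot)$. Then $e\sigma$ is the inclusion. For $\omega\in E_{V'}$, put $\omega_0=\omega$, and for $0<u\le1$ put
\[
\omega_u(t)=\begin{cases}r(\omega(u),t/u),&0\le t\le u,\\ \omega(t),&u\le t\le1.\end{cases}
\]
This is continuous at $u=0$ because $r$ fixes $S$. It is a homotopy from the inclusion $E_{V'}\to E_V$ to $\sigma e$, and it commutes with $e$. So $\sigma^*e^*$ and $e^*\sigma^*$ are both restriction maps, and $e^*$ is an isomorphism in the limit over $V$.
\end{proof}

\begin{proposition}\label{P: deligne}
Let $\mf X$ be a stratification and $\bar p$ any function on its singular strata. Then $\mc P_{\mf X}$ is bounded and restricts to $\mc G$ on $X-\Sigma$. For each singular stratum $S$, the complexes $\iota_S^*\mc P_{\mf X}$ and $\iota_S^!\mc P_{\mf X}$ are clc, and
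\[
\iota_S^*\mc P_{\mf X}\in D^{\le\bar p(S)},\qquad \iota_S^!\mc P_{\mf X}\in D^{\ge\bar p(S)+2}.
\]
\end{proposition}

\begin{proof}
Call a complex \emph{good} if it is bounded and clc on each layer. We first show that derived pushforward from $U_k$ to $X$ preserves good complexes.

Let $\mc F$ be good on $U_k$, and let $T$ be the layer of largest dimension on which it is nonzero. By (C) and induction on the number of cohomology sheaves, $R\iota_{T*}(\mc F|_T)$ is clc on each layer of $X$. It is bounded because $T$ is a manifold. The natural map $\mc F\to R\iota_{T*}(\mc F|_T)|_{U_k}$ is an isomorphism on $T$ and on all higher layers, so its cone is good and is supported on lower layers. The pushforward of the target is $R\iota_{T*}(\mc F|_T)$. The claim follows by induction on $\dim T$.

By induction on $k$, all $\mc K_k$ and $\mc P_k$ are good. For a stratum $S\subset S_{n-k}$ we have $\iota_S^!\mc K_k=0$, so \eqref{E: deligne} gives
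\begin{equation}\label{E: stalks}
\iota_S^*\mc P_{\mf X}\cong\tau_{\le\bar p(S)}(\mc K_k|_S),\qquad \iota_S^!\mc P_{\mf X}\cong\big(\tau_{>\bar p(S)}(\mc K_k|_S)\big)[-1].
\end{equation}
The proposition follows.
\end{proof}

\begin{remark}
Manifold layers alone do not guarantee invariance. Attach the cone $cT^3$ on a torus by its vertex to a point $x$ of the singular line of $\R\times cT^2$. Take constant coefficients and $\bar p(k)=k-2$. If the whole line is used as one layer, Deligne's construction gives no stalk cohomology in degree $2$. If $x$ is made a stratum, the stalk at $x$ contains $H^2(T^3;R)$.
\end{remark}

\section{The Deligne sheaf without a stratification}\label{S: free}

We begin with two lemmas on local cohomology. The first is a form of Alexander duality, and it requires nothing of $Z$ except a bound on its dimension.

\begin{lemma}\label{L: depth}
Let $M$ be an $m$-manifold, and let $Z\subset M$ be locally closed with $\dim Z\le d$.
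\begin{enumerate}
\item If $\mc F\in D^{\ge a}$ is bounded and clc on $M$, then $\iota_Z^!\mc F\in D^{\ge a+m-d}$.
\item Let $\mc L$ be a local system that is constant, with stalk $G$, on an open subset $V$ of a Euclidean chart. Then
$\H^{m-d}(Z\cap V;\iota_Z^!\mc L)\cong\Hom_R(H^d_c(Z\cap V;R),G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (2), let $f:V\to\mathrm{pt}$. Then $f^!G\cong\mc L|_V[m]$, so Verdier duality gives
\[
R\Gamma(Z\cap V;\iota_Z^!\mc L)\cong R\Hom_R\big(R\Gamma_c(Z\cap V;R),G\big)[-m].
\]
The complex $R\Gamma_c(Z\cap V;R)$ has cohomology in degrees $\le d$. So the right side has no cohomology below degree $m-d$, and in degree $m-d$ it is as stated. This proves (2). Since such $V$ form a basis, it also proves (1) for a local system in degree $0$. The general case follows by induction on the number of cohomology sheaves.
\end{proof}

\begin{lemma}\label{L: glue}
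Let $Z\subset X$ be locally closed, with a finite filtration by closed subsets whose successive differences are $Z_1,\dots,Z_s$. Let $\mc F$ be bounded below. If $\iota_{Z_t}^!\mc F\in D^{\ge a}$ for all $t$, then $\iota_Z^!\mc F\in D^{\ge a}$.
\end{lemma}

\begin{proof}
By induction we may assume that there are two pieces, with closed inclusion $h:Z_1\to Z$ and open inclusion $i:Z_2\to Z$. In the triangle $h_*\iota_{Z_1}^!\mc F\to\iota_Z^!\mc F\to Ri_*\iota_{Z_2}^!\mc F\xrightarrow{+1}$, both outer terms lie in $D^{\ge a}$.
\end{proof}

Fix a perversity $\bar p$, a singular set $\Sigma$ and a local system $\mc G$ on $X-\Sigma$. Let $h:\Sigma\to X$ and $i:X-\Sigma\to X$ be the inclusions. The axioms $AX_{\bar p,\Sigma,\mc G}$ for a complex $\mc S\in D^b(X)$ are as follows.
\begin{description}
\item[(a)] An isomorphism $i^*\mc S\cong\mc G$ is given.
\item[(b)] For every $j$, every local section $s$ of $\mc H^j(h^*\mc S)$ satisfies $\bar p(\supp s)\ge j$.
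\item[(c)] For every nonempty locally closed $Z\subset\Sigma$, we have $\iota_Z^!\mc S\in D^{\ge\bar p(Z)+2}$.
\end{description}
Axiom (b) concerns supports of sections rather than of sheaves, and (c) tests all locally closed sets rather than points. These two changes make constructibility unnecessary.

Let $\mc T_j$ be the class of sheaves on $\Sigma$ all of whose local sections $s$ satisfy $\bar p(\supp s)\ge j$. Thus (b) says that $\mc H^j(h^*\mc S)\in\mc T_j$. We have $\mc T_{j+1}\subset\mc T_j$, and $\mc T_j=0$ for $j>\bar p(n)$.

\begin{lemma}\label{L: serre}
The class $\mc T_j$ is closed under subsheaves, quotients, extensions and direct sums. It contains $R_Z$ whenever $\bar p(Z)\ge j$, and each of its members is a quotient of a direct sum of such sheaves.
\end{lemma}

\begin{proof}
Closure under subsheaves is clear. A section of a quotient lifts locally, and its support lies in that of the lift, so (D1) and (D2) give closure under quotients.

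Let $0\to\mc F'\to\mc F\to\mc F''\to0$ be exact, with outer terms in $\mc T_j$. Let $s\in\mc F(V)$ have image $s''$. Then $\supp s''$ is closed in $\supp s$. Its complement in $\supp s$ is the support of a section of $\mc F'$ over $V-\supp s''$. So (D3) gives closure under extensions. A section of a direct sum lies locally in a finite sum, so (D2) gives closure under direct sums.

Sections of $R_Z$ have support in $Z$, which proves the next claim. Finally, a local section $s$ of $\mc F\in\mc T_j$ defines a map $R_{\supp s}\to\mc F$, and these maps are jointly surjective.
\end{proof}

We also use the following theorem of Alonso, Jerem\'ias and Souto \cite[Proposition 3.2]{AJS}. Given a set of objects in the unbounded derived category of a Grothendieck abelian category, let $\mathbf A$ be the smallest full subcategory that contains them and is closed under the shift $[1]$, extensions and direct sums. Then every object $\mc K$ lies in a distinguished triangle $\mc A\to\mc K\to\mc B\xrightarrow{+1}$ with $\mc A\in\mathbf A$ and $\Hom(\mathbf A,\mc B)=0$.

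\begin{theorem}\label{T: exist}
There is a complex $\mc P_\Sigma(\mc G)$ satisfying $AX_{\bar p,\Sigma,\mc G}$. If $\mc S\in D^b(X)$ satisfies \textup{(b)} and $\mc S'\in D^b(X)$ satisfies \textup{(c)}, then restriction
\[
\Hom(\mc S,\mc S')\to\Hom(i^*\mc S,i^*\mc S')
\]
is bijective. In particular, $\mc P_\Sigma(\mc G)$ is unique up to a unique isomorphism compatible with \textup{(a)}.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Fix $j$. We claim that $\Ext^m(\mc F,h^!\mc S')=0$ for all $\mc F\in\mc T_j$ and all $m\le j+1$.

If $\bar p(Z)\ge j$, then $\Ext^m(R_Z,h^!\mc S')=\H^m(Z;\iota_Z^!\mc S')$, which vanishes for $m\le j+1$ by (c). For general $\mc F$, Lemma \ref{L: serre} gives an exact sequence $0\to\mc F'\to\bigoplus R_Z\to\mc F\to0$ with all $\bar p(Z)\geq j$ and with $\mc F'\in\mc T_j$. So for $m\le j+1$, the group $\Ext^m(\mc F,h^!\mc S')$ is a quotient of $\Ext^{m-1}(\mc F',h^!\mc S')$. Since $h^!\mc S'$ is bounded below, the claim holds for $m\ll0$, uniformly in $\mc F$. It now follows by induction on $m$.

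The complex $h^*\mc S$ is a finite iterated extension of the objects $\mc H^j(h^*\mc S)[-j]$. By (b) and the claim, $\Ext^m(h^*\mc S,h^!\mc S')=0$ for $m\le1$. Applying $\Hom(\mc S,-)$ to the triangle $h_*h^!\mc S'\to\mc S'\to Ri_*i^*\mc S'\xrightarrow{+1}$ gives the asserted bijection.

If two complexes satisfy the axioms, the identity of $\mc G$ therefore extends uniquely in both directions. Both composites restrict to the identity, so they are identities.

\emph{Existence.} In the derived category of sheaves on $\Sigma$, let $\mathbf A$ be generated by the objects $R_Z[-j]$, where $Z$ is nonempty and locally closed and $j\le\bar p(Z)$. The complex $\mc K=h^*Ri_*\mc G$ is bounded because $X-\Sigma$ is a manifold. Choose a triangle $\mc A\to\mc K\to\mc B\xrightarrow{+1}$ as above.

By Lemma \ref{L: serre}, the complexes with $\mc H^j\in\mc T_j$ for all $j$ include the generators and are closed under $[1]$, extensions and direct sums. So $\mc H^j(\mc A)\in\mc T_j$ for all $j$, and in particular $\mc A$ is bounded above.

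Taking $Z$ open in $\Sigma$ gives $\H^j(Z;\mc B)=0$ for $j\le\bar p(1)$, so $\mc B$ is bounded below. Since $\mc K$ is bounded, both $\mc A$ and $\mc B$ are bounded. Now let $Z\subset\Sigma$ be nonempty and locally closed. For every open $Z'\subset Z$ and every $j\le\bar p(Z)\le\bar p(Z')$, we have
\[
\H^j(Z';\iota_Z^!\mc B)=\Hom(R_{Z'}[-j],\mc B)=0.
\]
Hence $\iota_Z^!\mc B\in D^{\ge\bar p(Z)+1}$.

Define $\mc P$ by a triangle $\mc P\to Ri_*\mc G\to h_*\mc B\xrightarrow{+1}$, whose second map is adjoint to $\mc K\to\mc B$. Then $i^*\mc P\cong\mc G$ and $h^*\mc P\cong\mc A$. Since $h^!Ri_*=0$, we also have $h^!\mc P\cong\mc B[-1]$. These three isomorphisms give (a), (b) and (c).
\end{proof}

For wild $\Sigma$ we make no claim that $\mc P_\Sigma(\mc G)$ is constructible or satisfies Poincar\'e duality.

\section{The main theorem}\label{S: main}

\begin{theorem}\label{T: main}
Let $\bar p$ be a perversity. Let $\Sigma$ and $\Sigma'$ be singular sets in $X$, with local systems $\mc G$ and $\mc G'$ on their complements.
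\begin{enumerate}
\item For every stratification $\mf X$ subject to $\Sigma$, the identity of $\mc G$ extends uniquely to an isomorphism $\mc P_{\mf X}\cong\mc P_\Sigma(\mc G)$.
\item If $\Sigma$ and $\Sigma'$ have the same core, each isomorphism $\mc G\cong\mc G'$ over $X-(\Sigma\cup\Sigma')$ extends uniquely to an isomorphism $\mc P_\Sigma(\mc G)\cong\mc P_{\Sigma'}(\mc G')$.
\item Suppose that all stalks of $\mc G$ and $\mc G'$ are nonzero and that $\mc H^j(\mc P_\Sigma(\mc G))\cong\mc H^j(\mc P_{\Sigma'}(\mc G'))$ for all $j$. Suppose also that $\Sigma$ and $\Sigma'$ come from stratifications, or that $R$ is a field, or that $\bar p(1)<0$. Then the cores are equal, and $\mc G\cong\mc G'$ over $X-(\Sigma\cup\Sigma')$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (1).} By Theorem \ref{T: exist}, it suffices to check (b) and (c) for $\mc P_{\mf X}$. We use Proposition \ref{P: deligne}.

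For (b), let $s$ be a local section of $\mc H^j(h^*\mc P_{\mf X})$ with nonempty support $Z$. Let $k$ be the least codimension of a layer meeting $Z$. The sheaf is nonzero at a point of that layer, so $j\le\bar p(k)$. Since $Z\subset X^{n-k}$, we have $\bar p(Z)\ge\bar p(k)\ge j$.

For (c), let $Z\subset\Sigma$ be locally closed of codimension $l$, and put $Z_k=Z\cap S_{n-k}$. Then $\dim Z_k\le n-\max\{k,l\}$. The complex $\iota_{S_{n-k}}^!\mc P_{\mf X}$ is clc and lies in $D^{\ge\bar p(k)+2}$. Lemma \ref{L: depth}, applied in the manifold $S_{n-k}$, shows that $\iota_{Z_k}^!\mc P_{\mf X}$ lies in degrees at least
\[
\bar p(k)+2+\max\{k,l\}-k.
\]
This number is at least $\bar p(l)+2$. Indeed, $\bar p(k)\ge\bar p(l)$ if $k\ge l$, and $\bar p(k)+l-k\ge\bar p(l)$ if $k<l$. Lemma \ref{L: glue} now gives (c).

\medskip
\emph{Part (2).} By (D3), $\Sigma''=\Sigma\cup\Sigma'$ is a singular set. By Lemma \ref{L: core}, $\dim(\Sigma''-\Sigma)\le n-c$. We show that $\mc P=\mc P_\Sigma(\mc G)$ satisfies (b) and (c) for $\Sigma''$. The same then holds for $\mc P_{\Sigma'}(\mc G')$ by symmetry, and Theorem \ref{T: exist} for $\Sigma''$ finishes the proof.

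For locally closed $Z\subset\Sigma''$, put $Z_1=Z\cap\Sigma$ and $Z_2=Z-\Sigma$. Then $\bar p(Z)=\min\{\bar p(Z_1),\bar p(Z_2)\}$. If $Z_2\ne\emptyset$, its codimension $k$ is at least $c$, so $0\le\bar p(Z_2)\le k-2$ by \eqref{E: c}.

Suppose that $Z$ is the support of a local section of $\mc H^j(\mc P)|_{\Sigma''}$. Then $Z_1$ is the support of its restriction to $\Sigma$, so $\bar p(Z_1)\ge j$. If $Z_2\ne\emptyset$, then $j=0$, because $\mc P$ equals $\mc G$ off $\Sigma$. Thus $\bar p(Z_2)\ge j$ as well, which proves (b).

Now let $Z$ be arbitrary and nonempty. Axiom (c) for $\Sigma$ gives $\iota_{Z_1}^!\mc P\in D^{\ge\bar p(Z)+2}$. If $Z_2\neq\emptyset$, Lemma \ref{L: depth} in the manifold $X-\Sigma$ gives $\iota_{Z_2}^!\mc P\in D^{\ge k}$, and $k\ge\bar p(Z_2)+2\ge\bar p(Z)+2$. Lemma \ref{L: glue} gives (c).

\medskip
\emph{Part (3).} Restricting the isomorphism of the sheaves $\mc H^0$ gives $\mc G\cong\mc G'$ over $X-(\Sigma\cup\Sigma')$. The hypothesis also shows that $\mc P=\mc P_\Sigma(\mc G)$ is isomorphic to $\mc G'$ over the manifold $X-\Sigma'$.

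By Lemma \ref{L: core} and symmetry, it suffices to derive a contradiction from the assumption that $Z=\Sigma-\Sigma'$ has codimension $k<c$. Call an open set $V\subset X-\Sigma'$ \emph{small} if it lies in a Euclidean chart and $\mc G'|_V$ is constant. By (D2), there is a small $V$ with $\dim(Z\cap V)=n-k$.

Suppose that $\bar p(k)<0$. A nonzero constant section of $\mc H^0(\mc P)$ over $Z\cap V$ has support $Z\cap V$. Axiom (b) then gives $\bar p(k)\ge0$, a contradiction. This settles the case $\bar p(1)<0$.

Otherwise $\bar p(k)\ge k-1$, and (c) gives $\iota_Z^!\mc P\in D^{\ge k+1}$. By Lemma \ref{L: depth}(2),
\begin{equation}\label{E: vanish}
\Hom_R(H_c^{n-k}(Z\cap V;R),G')=0
\end{equation}
for every small $V$, where $G'\ne0$ is the stalk of $\mc G'|_V$. By the definition of dimension, we can shrink $V$ so that $H_c^{n-k}(Z\cap V;R)\ne0$. If $R$ is a field, this contradicts \eqref{E: vanish}.

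Finally, suppose that $\Sigma$ comes from a stratification. The set $Z$ is open in $\Sigma$, so it meets each layer of $\Sigma$ in an open subset of that layer. Hence $S_{n-k}$ is the highest layer that meets $Z$, and $Z\cap S_{n-k}$ is open in $Z$. We can therefore choose a small $V$ with $Z\cap V\cong\R^{n-k}$. Then $H_c^{n-k}(Z\cap V;R)\cong R$, which again contradicts \eqref{E: vanish}.
\end{proof}

\begin{corollary}
Let $\mf X$ and $\mf Y$ be stratifications of $X$, for example homotopically stratified ones. Let their coefficient systems have nonzero stalks and be isomorphic where both are defined. For any perversity $\bar p$, the following are equivalent.
\begin{enumerate}
\item The singular strata of codimension $<c$ have the same closure for $\mf X$ as for $\mf Y$.
\item The Deligne sheaves are isomorphic.
\item The intersection cohomology modules of the open sets $V\subset X$ are isomorphic, compatibly with restriction.
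\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) of the theorem give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Sheafifying (3) gives isomorphisms of the cohomology sheaves, so part (3) of the theorem gives (3)$\Rightarrow$(1).
\end{proof}

The converse in Theorem \ref{T: main} is false in the generality that its hypothesis excludes.

\begin{example}\label{E: pont}
Let $R=\Z$ and $X=S^5$. Let $\Pi\subset X$ be a Pontryagin surface, a compactum of covering dimension $2$ whose cohomological dimension is $2$ over $\Z$ and $1$ over $\Q$ (see \cite{Dr}). Take $\bar p(1)=0$, $\bar p(2)=1$, and $\bar p(k)=2$ for $k\ge3$. Then $c=4$, and $\Pi$ has nonempty core by Lemma \ref{L: core}.

The constant sheaf $\Z_X$ satisfies (b) for $\Sigma=\Pi$ because $\bar p\ge0$. Axiom (c) requires $\iota_Z^!\Z_X\in D^{\ge4}$ for all locally closed $Z\subset\Pi$. Lemma \ref{L: depth}, with $d=2$, gives vanishing in degrees below $3$. It also gives vanishing in degree $3$, since all the groups $H^2_c(Z\cap V;\Z)$ are torsion. Thus $\mc P_\Pi(\Z)\cong\mc P_\emptyset(\Z)$, although the cores differ.
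\end{example}

\section{Arbitrary perversities}\label{S: general}

Let $\mf X$ and $\mf Y$ be stratifications subject to $\Sigma$ and $\Sigma'$. Let $\bar p$ and $\bar q$ be unrelated integer-valued functions on their singular strata. Let $\mc P$ and $\mc P'$ be the Deligne sheaves, with coefficients $\mc G$ and $\mc G'$ whose stalks are all nonzero. For $x\in X$, put
\[
\alpha(x)=\sup\{j\mid H^j(\iota_x^*\mc P)\ne0\},\qquad \beta(x)=\inf\{j\mid H^j(\iota_x^!\mc P)\ne0\},
\]
where $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. Define $\alpha'$ and $\beta'$ from $\mc P'$ in the same way.

A bounded clc complex $\mc F$ on an $m$-manifold has $H^j(\iota_x^!\mc F)\cong H^{j-m}(\mc F_x)$. By Proposition \ref{P: deligne}, the functions $\alpha$ and $\beta$ are therefore constant on each stratum $S$ of $\mf X$, and $\iota_S^!\mc P\in D^{\ge\beta(S)-\dim S}$. On regular strata, $\alpha=0$ and $\beta=n$. On singular strata,
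\begin{equation}\label{E: ab}
\alpha(S)\le\bar p(S),\qquad \beta(S)\ge\bar p(S)+\dim S+2.
\end{equation}
In a CS set, the stalk cohomology of $\mc K_k$ along $S$ is the intersection cohomology $IH^*(L)=\H^*(L;\mc P|_L)$ of a link $L$ (see \cite[\S V.3]{Bo}, \cite{F19}). So \eqref{E: stalks} gives
\begin{equation}\label{E: link}
\begin{aligned}
\alpha(S)&=\sup\{j\le\bar p(S)\mid IH^j(L)\ne0\},\\
\beta(S)&=\dim S+1+\inf\{j>\bar p(S)\mid IH^j(L)\ne0\}.
\end{aligned}
\end{equation}

Below, $S$ always denotes a stratum of $\mf X$ and $T$ a stratum of $\mf Y$. If $\mc P\cong\mc P'$, then $\mc G\cong\mc G'$ over $X-(\Sigma\cup\Sigma')$. So we lose nothing by assuming that such an isomorphism is given.

\begin{theorem}\label{T: general}
Let $\phi:\mc G\to\mc G'$ be an isomorphism over $X-(\Sigma\cup\Sigma')$. The following are equivalent.
\begin{enumerate}
\item $\mc P\cong\mc P'$.
\item $\alpha=\alpha'$ and $\beta=\beta'$ on $X$.
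\item Every singular $S$ not contained in $\Sigma'$ satisfies $0\le\bar p(S)\le\codim S-2$, and every singular $T$ satisfies
\[
\alpha(S)\le\bar q(T)\le\beta(S)-\dim T-2\quad\text{for all $S$ that meet $T$}.
\]
\item Whenever $S$ and $T$ meet and are not both regular,
\[
\alpha(S)+\dim(S\cap T)+2\le\beta'(T)\quad\text{and}\quad\alpha'(T)+\dim(S\cap T)+2\le\beta(S).
\]
\item $\phi$ extends uniquely to an isomorphism $\mc P\to\mc P'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (5)$\Rightarrow$(1)$\Rightarrow$(2) are clear.

\emph{(2)$\Rightarrow$(3).} If $T$ is singular, apply \eqref{E: ab} to $\mc P'$ at a point of $S\cap T$. If $S$ is singular and contains a point $x\notin\Sigma'$, then $\alpha(x)=0$ and $\beta(x)=n$. In that case \eqref{E: ab} gives $0\le\bar p(S)\le\codim S-2$.

\emph{(3)$\Rightarrow$(4).} Suppose that $T$ is singular. By (3) and \eqref{E: ab}, both $\alpha(S)$ and $\alpha'(T)$ are at most $\bar q(T)$, and both $\beta(S)$ and $\beta'(T)$ are at least $\bar q(T)+\dim T+2$. Since $\dim(S\cap T)\le\dim T$, this gives (4).

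Suppose instead that $T$ is regular and $S$ is singular. Then $\alpha'(T)=0$ and $\beta'(T)=n$. By (3) and \eqref{E: ab}, both $\alpha(S)$ and $\alpha'(T)$ are at most $\bar p(S)$, and both $\beta(S)$ and $\beta'(T)$ are at least $\bar p(S)+\dim S+2$. Again (4) follows.

\emph{(4)$\Rightarrow$(5).} Put $\Sigma''=\Sigma\cup\Sigma'$ and $\mc M=\RHom(\mc P,\mc P')$. Let $Z=S\cap T$ be nonempty, with $S$ and $T$ not both regular. By \cite[Proposition 3.1.13]{KS},
\[
\iota_Z^!\mc M\cong\RHom(\iota_Z^*\mc P,\iota_Z^!\mc P').
\]
We have $\iota_Z^*\mc P\in D^{\le\alpha(S)}$. Lemma \ref{L: depth}, applied in the manifold $T$ to $\iota_T^!\mc P'$, gives $\iota_Z^!\mc P'\in D^{\ge\beta'(T)-\dim Z}$. So (4) implies that $\iota_Z^!\mc M\in D^{\ge2}$.

The closed sets $X^{a-1}\cup(X^a\cap Y^b)$, with $(a,b)$ ordered lexicographically, filter $X$. Their successive differences are the intersections of a layer of $\mf X$ with a layer of $\mf Y$. Each difference is a disjoint union of relatively open sets of the form $S\cap T$, and all differences but the last make up $\Sigma''$. Lemma \ref{L: glue} therefore gives $\iota_{\Sigma''}^!\mc M\in D^{\ge2}$. Hence $\H^0(X;\mc M)\to\H^0(X-\Sigma'';\mc M)$ is bijective. That is, restriction
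\[
\Hom(\mc P,\mc P')\to\Hom(\mc G|_{X-\Sigma''},\mc G'|_{X-\Sigma''})
\]
is bijective. The same holds with $\mc P$ and $\mc P'$ exchanged, so $\phi$ and $\phi^{-1}$ both extend uniquely.

It remains to see that the two extensions are mutually inverse. By \eqref{E: ab}, condition (4) holds when $\mc P$ is compared with itself. The argument just given then shows that $\End(\mc P)\to\End(\mc G)$ is bijective. Since $\dim\Sigma'<n$, the set $X-\Sigma''$ is dense in the manifold $X-\Sigma$, so an endomorphism of $\mc G$ is determined by its restriction to $X-\Sigma''$. Thus the composite $\mc P\to\mc P'\to\mc P$ is the identity. The other composite is the identity by symmetry.
\end{proof}

For CS sets, condition (3) and formula \eqref{E: link} use only the links of the first stratification. They determine all pairs $(\mf Y,\bar q)$ that produce a given Deligne sheaf. There is also a sufficient condition that requires no knowledge of links.

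\begin{corollary}\label{C: numeric}
Let $\phi$ be as above. Suppose that $0\le\bar p(S)\le\codim S-2$ for each singular $S\not\subset\Sigma'$, and that $0\le\bar q(T)\le\codim T-2$ for each singular $T\not\subset\Sigma$. Suppose also that
\[
\dim(S\cap T)-\dim S\le\bar p(S)-\bar q(T)\le\dim T-\dim(S\cap T)
\]
whenever singular strata $S$ and $T$ meet. Then $\mc P\cong\mc P'$.
\end{corollary}

\begin{proof}
Together with \eqref{E: ab} and the values $\alpha=\alpha'=0$, $\beta=\beta'=n$ on the respective regular strata, these inequalities give condition (4).
\end{proof}

When $\mf X$ refines $\mf Y$, the displayed condition becomes $\bar q(T)\le\bar p(S)\le\bar q(T)+\dim T-\dim S$, which is the condition of \cite{Va,F19}. In the corollary, neither stratification need refine the other.

We finish by recovering the known fact that the growth condition is needed for general invariance (compare \cite{Ki} and \cite[\S4]{F19}).

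\begin{example}\label{E: growth}
Let $\bar p:\Z^{\ge1}\to\Z$ satisfy $-1\le\bar p(k)\le k-1$ for all $k$. Let $X=\R\times cT^{k-1}$, where $T^{k-1}$ is a torus, and use constant coefficients. Let $\mf X$ have the line $S$ of cone points as its only singular stratum, and let $\mf Y$ have the origin as an additional stratum. The two singular sets are equal.

The torus has nonzero cohomology in each degree from $0$ to $k-1$. So \eqref{E: link} gives $\alpha(S)=\bar p(k)$ if $\bar p(k)\ge0$, and $\beta(S)=\bar p(k)+3$ if $\bar p(k)\le k-2$. If $\bar p(k+1)<\bar p(k)$, the first formula applies. If $\bar p(k+1)>\bar p(k)+1$, the second applies. In either case condition (3) of Theorem \ref{T: general} fails at the origin, and the two Deligne sheaves are not isomorphic.
\end{example}

\end{document}
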